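\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sing}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\xd}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}

\title[Optimal control through singularities]
{Differentiability and optimal control of mean curvature flow through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hypersurfaces which move monotonically, in any dimension, by their mean curvature and by a transport field acting as a control. The flow is followed through all its singularities, up to extinction. First, we show that the arrival time is a continuously Fr\'echet differentiable function of the control, in the uniform norm. Second, we derive first-order optimality conditions, including the time-optimal case, and show that they are the limit of those for the elliptic regularization. The main tool is a supersolution of the linearized equation which blows up on the singular set. We also prove differentiability with respect to the initial surface for non-monotone mean curvature flows whose singularities are necks or spheres, in particular for generic flows in $\R^3$.
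\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the response of a mean curvature flow to a small change of its data, at and after the times when singularities form. Weak solutions which pass through singularities were introduced in \cite{CGG,ES}. Their structure is well understood in the mean convex case \cite{And,CMarr,HK,SW,W00,W03} and near neck singularities \cite{CHH,CHHW,CMsing,HW}. For weak flows with a transport term we refer to \cite{HWav,KT}.

Much less is available on the linearization of these flows. Jacobi fields are used in \cite{SX} to follow a perturbation up to the first singular time, and in \cite{CCMS} to study one-sided perturbations of self-similar solutions. The results of \cite{CHH,CHHW,HW} give uniqueness through neck singularities, hence continuous dependence on the data, but no derivative. Accordingly, the optimality systems for sharp interface motions in \cite{BH,HZ,LW} are derived for interfaces which remain smooth. We know of no earlier differentiability result, or rigorous optimality system, for mean curvature flow across its singularities.

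Let $\Omega\subset\R^d$ be a bounded smooth domain and let $v=v(x)$ be a vector field. We let $\partial\Omega$ evolve with outer normal velocity $-H+v\cdot\nu$, where $\nu$ is the outer normal and $H$ is the sum of the principal curvatures. If the motion is initially inward, it stays so, and the surface at time $t$ is the level set $\{u=t\}$ of the arrival time $u$. This function solves
\begin{equation}\label{state}
-\Delta u+\frac{D^2u(Du,Du)}{|Du|^2}+v\cdot Du=1\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in the viscosity sense. The singularities of the flow are the critical points of $u$, and $\max u$ is the extinction time. For $v=0$ we have the mean convex mean curvature flow. The elliptic regularization of \eqref{state}, introduced in \cite{ES} (see also \cite{Ilm}), is
\begin{equation}\label{reg}
-\Delta u_\ep+\frac{D^2u_\ep(Du_\ep,Du_\ep)}{\ep^2+|Du_\ep|^2}+v\cdot Du_\ep=1\quad\text{in }\Omega,
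\qquad u_\ep=0\quad\text{on }\partial\Omega .
\end{equation}
We are interested in the following control problem.

\smallskip
\noindent(CP) \emph{Minimize
\begin{equation}\label{cost}
\mathcal J(u,v)=\frac{\beta_1}2\int_\Omega|u-u_d|^2\xd x+\beta_2\max_{\Ob}u+\frac{\beta_3}2\|v\|_{H^s}^2
\end{equation}
over $v$ in a convex set $\mathcal U$, subject to \eqref{state}.}
\smallskip

\noindent The first term prescribes when the front should reach each point, and the second one asks for early extinction.

We prove three results. Theorem~\ref{th:diff} states that $v\mapsto u$ is of class $C^1$ with values in $C(\Ob)$. Thus the arrival time can be differentiated even at the singular points, and no assumption is made on their number or nondegeneracy. Theorems~\ref{th:foc} and~\ref{th:conv} give the first-order conditions for (CP) and the convergence of the regularized optimality systems. Theorem~\ref{th:neck} drops monotonicity: it gives differentiability with respect to the initial surface, in a weaker topology, for mean curvature flows with only neck and spherical singularities. We do not treat other singularities, time-dependent controls, or scalar forcing terms, which can make two sheets collide at bounded curvature.

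The difficulty is that the linearized equation makes sense only on the regular part of the flow, and its drift has the scale-critical size $1/|Du|$. A bounded solution could therefore carry extra data on the singular set, and different approximations could select different data. We exclude this by means of the function
\[
\log V-K\,(k/V)^2,
\]
where $V$ is the speed, $1/k$ is the inscribed radius, and $K$ is a large constant. The ratio $k/V$ is bounded by the two-point maximum principle of \cite{And,ALM}, so this function blows up exactly on the singular set. The gradient term in Brendle's inequality for the inscribed radius \cite{Bre} makes it a supersolution, up to a bounded error. The curvature estimates follow the method of Haslhofer and Kleiner \cite{HK}. Continuity of the derivative at singular points comes from a Harnack inequality on the tangent cylinder and an explicit barrier.

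Section~\ref{sec:set} contains the assumptions and two known theorems. Section~\ref{sec:state} is about the limit $\ep\searrow0$ in \eqref{reg}, and Section~\ref{sec:diff} about the linearized problems. The control problem is treated in Section~\ref{sec:opt}, and non-monotone flows in Section~\ref{sec:neck}.

\section{Setting and preliminary results}\label{sec:set}

Up to Section~\ref{sec:opt} we assume the following.
\begin{enumerate}[label={\bf A\arabic*}]
\item $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with smooth boundary. We set $\mathcal X:=C^{10}(\Ob;\R^d)$ and extend its elements to $\R^d$ by a bounded linear operator.
\item The field $v$ belongs to the open convex set
\[
\mathcal V:=\{v\in\mathcal X:\ H-v\cdot\nu>0\text{ on }\partial\Omega,\quad x\cdot v(x)<d-1\text{ on }\Ob\}.
\]
\end{enumerate}
The second inequality serves only to bound the extinction time. If $\Omega$ is strictly mean convex, then $0\in\mathcal V$. We have not tried to lower the exponent $10$.

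For a solution $u_\ep$ of \eqref{reg} we set
\[
r:=\sqrt{\ep^2+|Du_\ep|^2},\qquad V:=\frac1r,\qquad a:=I-\frac{Du_\ep\otimes Du_\ep}{r^2},
\]
and
\begin{equation}\label{PL}
Pz:=-a_{ij}\partial_{ij}z+v\cdot Dz,\qquad L_\ep z:=Pz+\frac2r\,a(Dr,Dz).
\end{equation}
Equation \eqref{reg} reads $Pu_\ep=1$, and $L_\ep$ is its linearization. We write $L$ for the same operator with $\ep=0$, on the set where $Du\ne0$.

These objects have a geometric meaning. The hypersurfaces
\[
N_t:=\{(x,y)\in\Omega\times\R:\ u_\ep(x)-\ep y=t\}
\]
are vertical translates of each other and bound the decreasing sets $K_t:=\{u_\ep-\ep y\ge t\}$. Their outer normal is $n=(-Du_\ep,\ep)/r$, their inward speed is $V$, and their mean curvature is $H=\div n=V+v\cdot n$. We denote by $A$ the second fundamental form, by $\kappa_i$ its eigenvalues, and by $\nabla$ and $\Delta_N$ the intrinsic gradient and Laplacian. Functions of $x$ are viewed as functions on $N_t$. If the flow is parametrized so that $\partial_tX=-Hn+v$, then
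\[
P=\partial_t-\Delta_N,\qquad L_\ep=P-2\nabla\log V\cdot\nabla .
\]
Differentiating \eqref{reg} gives $L_\ep\partial_iu_\ep=-\partial_iv\cdot Du_\ep$. With $\gamma:=n\cdot Dv\,n$, it follows that
\begin{equation}\label{ident}
L_\ep r=-(|A|^2+\gamma)r,\qquad PV=(|A|^2+\gamma)V,\qquad P(Vz)=VL_\ep z+zPV .
\end{equation}
We also note that $|\nabla u_\ep|\le\ep\le r$.

We will use two known results. The first is the local regularity theorem \cite{KT,W05}, combined with Schauder estimates.

\begin{theorem}\label{th:local}
Let $N^j_t$ be smooth properly embedded flows of hypersurfaces, defined in regions which exhaust $\R^{d+1}\times\R$, with normal velocity $-H+v_j\cdot n$, where $v_j\to0$ in $C^{10}_{\rm loc}$. Suppose that their area ratios are uniformly bounded. Suppose also that, for every $t$, they converge to one fixed hyperplane, locally in the Hausdorff sense and as measures with multiplicity one. Then on compact sets they are eventually single graphs over this hyperplane, and the graph functions tend to zero with all derivatives of parabolic order at most $10$.
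\end{theorem}

\begin{theorem}[\cite{CMgen,Hui}]\label{th:shrink}
A connected smooth complete embedded hypersurface of $\R^d$ with polynomial area growth and $H=x\cdot\nu/2>0$ is, up to a rotation, $S^m(\sqrt{2m})\times\R^{d-1-m}$ for some $1\le m\le d-1$.
\end{theorem}

\section{Convergence of the regularized state problems}\label{sec:state}

We fix $v\in\mathcal V$. In this section $u_\ep$ solves \eqref{reg} with a field $\tilde v$ in place of $v$. All estimates are meant for $(\ep,\tilde v)$ sufficiently close to $(0,v)$, with constants independent of $(\ep,\tilde v)$. For $v=0$, the properties of $u$ in (i) and (iii) below are known \cite{CMarr,HK}.

\begin{theorem}[Convergence of the states]\label{th:state}
Assume {\bf A1}--{\bf A2}. Problem \eqref{state} has a unique viscosity solution $u$. It belongs to $C^{1,1}(\Ob)$, and $Du\neq0$ on $\partial\Omega$. Set $\Sing:=\{Du=0\}$ and $\Reg:=\Omega\setminus\Sing$.
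\begin{enumerate}[label=\rm(\roman*)]
\item Problem \eqref{reg} has a unique classical solution, and $u_\ep\to u$ uniformly as $(\ep,\tilde v)\to(0,v)$. The functions $u_\ep$ are bounded in $C^{0,1}(\Ob)$, in $C^{1,1}_{\rm loc}(\Omega)$, and in $C^5_{\rm loc}(\Reg)$.
\item For every small $\delta>0$ there is a lower semicontinuous function $\Phi$ on $\Reg\cap\{u>\delta\}$ such that $\Phi+\log|Du|$ is bounded and $L\Phi\ge1$ in the viscosity sense.
\item If $x_0\in\Sing$, then along a sequence $R\searrow0$
\[
R^{-2}\big(u(x_0+Rx)-u(x_0)\big)\to U(x):=-\frac{|\Pi x|^2}{2m}\quad\text{in }C^1_{\rm loc}(\R^d),
\]
where $\Pi$ is an orthogonal projection of rank $m+1\ge2$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Uniform estimates}
By {\bf A2}, $C(C-|x|^2)$ is a supersolution of \eqref{reg} for large $C$. Hence $0\le u_\ep\le C$.

The flow with field $v$ is classical and strictly inward for a short time. Let $\hat u$ be its arrival time, defined in a collar $\{0\le\hat u\le2\delta_0\}$. Let $\theta\in C^2$ be nondecreasing, with $\theta''=0$ wherever $\theta'=0$. The left-hand side of \eqref{reg}, evaluated at $\theta(\hat u)$, equals
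\[
\theta'-\frac{\ep^2}{\ep^2+|\theta'D\hat u|^2}\big(\theta'\,\hat u_{\nu\nu}+\theta''|D\hat u|^2\big)+\theta'(\tilde v-v)\cdot D\hat u ,
\]
which tends to $\theta'$ uniformly. Given $\eta>0$, we make two choices of $\theta$, equal to $(1\pm\eta)t$ on $[0,\delta_0]$. The first has $\theta'\ge1+\eta$ and $\theta(2\delta_0)>\sup u_\ep$, and gives a supersolution in the collar. The second has $\theta'\le1-\eta$ and is constant near $2\delta_0$. Extended by that constant, it gives a subsolution in $\Omega$. Therefore
\begin{equation}\label{collar}
|u_\ep-\hat u|\le\eta\hat u\ \text{ in }\{\hat u\le\delta_0\},\qquad u_\ep\ge(1-\eta)\delta_0\ \text{ elsewhere}.
\end{equation}
In particular $r\le C$ on $\partial\Omega$. By \eqref{ident}, $P(\log V+Mu_\ep)\ge M-C>0$ for large $M$. This function has no interior minimum, and so
\begin{equation}\label{lip}
r\le C\quad\text{in }\Ob .
\end{equation}
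The same bounds hold if the right-hand side of \eqref{reg} is a constant $\sigma\in(0,1]$: in that case $u_\ep\le C\sigma$, and we use $M/\sigma$ in place of $M$. The continuity method then gives existence, as in \cite[\S7]{ES}, and the comparison principle gives uniqueness.

By \eqref{lip}, the $u_\ep$ subconverge to a viscosity solution $u$ of \eqref{state}. The operator in \eqref{state} is homogeneous of degree one, so $(1+\eta)u$ is a strict supersolution. The doubling argument of \cite[\S7]{ES}, which is unaffected by the Lipschitz drift, shows that $u$ is unique. By \eqref{collar}, $u=\hat u$ near $\partial\Omega$.

We next construct a bounded supersolution for $L_\ep$. Since $|A|^2\ge H^2/d\ge V^2/(2d)-C$, we have
\begin{equation}\label{Lr}
L_\ep r\le-\frac1{2dr}+C,\qquad L_\ep r^2\le C-2|\nabla r|^2,\qquad L_\ep u_\ep\ge1-\frac{2\ep}r|\nabla r| .
\end{equation}
For $M\ge1$ and $\eta>0$ let $w:=Mu_\ep-\eta(r+r^2)$. As $\ep\le r$,
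\[
\frac{2M\ep}r|\nabla r|\le\eta|\nabla r|^2+\frac{M^2\ep}{\eta r},\qquad
|\nabla w|^2\le2M^2\ep^2+C\eta^2|\nabla r|^2 .
\]
Hence, if $\eta$ is small and $\ep$ is small in terms of $M$ and $\eta$,
\begin{equation}\label{super}
L_\ep w-|\nabla w|^2\ge M/2\quad\text{in }\Omega .
\end{equation}

Finally, we bound the area. For a Lipschitz domain $B\Subset\Omega\times\R$, we apply the divergence theorem to $n$ in $B\setminus K_t$. Since $\div n\ge-C$, we get
\begin{equation}\label{area}
\mathcal H^d(N_t\cap B)\le\mathcal H^d(\partial B\setminus K_t)+C|B| .
\end{equation}
Taking balls, we see that the area ratios are bounded. Taking flat cylinders, we obtain the following criterion.

\begin{lemma}\label{lem:flat}
Rescale a sequence of the flows $K_t$ parabolically, at scales $\rho_j\to0$, around points lying over a compact subset of $\Omega$. Suppose that at every time the rescaled sets and their complements converge locally, in the Hausdorff sense, to a fixed half-space and its complement. Then the conclusion of Theorem~\ref{th:local} holds.
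\end{lemma}

\begin{proof}
Take for $B$ a cylinder of arbitrarily small height around a disc of the limiting hyperplane. Its bottom eventually lies in the rescaled set, so by \eqref{area} the limiting area is at most that of the top. The opposite inequality holds because the hypersurface separates the top from the bottom.
\end{proof}

\subsection{The inscribed radius}
Fix $\delta\in(0,\delta_0)$. For $X\in N_t$ with $u_\ep\ge\delta$, define
\[
k_\pm(X):=\max\Big\{1,\ \sup_{Y\in N_t\setminus\{X\}}\frac{\pm2\langle X-Y,n(X)\rangle}{|X-Y|^2}\Big\}.
\]
These are continuous functions of $x$. The open balls of radius $1/k_+$ and $1/k_-$, tangent at $X$ from inside and outside respectively, do not meet $N_t$. From $\kappa_i\le k_+$ and $H\ge-C$ we get
\begin{equation}\label{Ak}
|A|+V\le Ck_+ .
\end{equation}
The next lemma adapts the computation of \cite{Bre}. We include the drift and the case in which the supremum is attained on the diagonal.

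\begin{lemma}\label{lem:two}
In $\{u_\ep>\delta\}$, both $k=k_+$ and $k=k_-$ are viscosity subsolutions of
\begin{equation}\label{keq}
Pk\le|A|^2k-\frac{2|\nabla k|^2}{k+|A|}+C(k+|A|).
\end{equation}
\end{lemma}

\begin{proof}
The equation $\partial_tX=\Delta_NX+\tilde v$ does not depend on the orientation, so it suffices to treat $k_+$. Let $\psi\in C^2$ touch $k_+$ from above at $X$, and let $e_1,\dots,e_d$ be principal directions there. If $\psi(X)=1$, then $\psi$ has a local minimum and \eqref{keq} is clear. Suppose that $\psi(X)>1$.

\emph{Case 1: the supremum is attained at some $Y\ne X$.} Then $|X-Y|<2$. The boundary of $N_t$ is at distance at least $\delta/\ep$ from $X$, so $Y$ is an interior point. Write $\xi=X-Y$ and $\ell=|\xi|$. The function
\[
G:=\tfrac12\psi(X)|X-Y|^2-\langle X-Y,n(X)\rangle
\]
is nonnegative at nearby points and times, and vanishes at the given ones. The first-order conditions say that $n-\psi\xi$ is normal at $Y$ and that
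\begin{equation}\label{first}
(\psi-\kappa_i)\xi_i=-\tfrac12\ell^2\psi_i .
\end{equation}
The vectors $e_i-2\xi_i\xi/\ell^2$ form an orthonormal tangent frame at $Y$. In these frames \eqref{first} gives $\partial_{X_i}\partial_{Y_i}G=-(\psi-\kappa_i)$. Using $\Delta_Nn=\nabla H-|A|^2n$ and $\langle\xi,n\rangle=\psi\ell^2/2$, we also find
\begin{align*}
\Delta_XG&=\tfrac12\ell^2(\Delta_N\psi+|A|^2\psi)+2\nabla\psi\cdot\xi+d\psi-H-H\psi\langle\xi,n\rangle-\xi\cdot\nabla H,\\
\Delta_YG&=d\psi+\langle\Delta_NY,n-\psi\xi\rangle .
\end{align*}
Set $T:=H-H\psi\langle\xi,n\rangle-\xi\cdot\nabla H+\langle\Delta_NY,n-\psi\xi\rangle$. Then
\[
0\le\sum_i(\partial_{X_i}+\partial_{Y_i})^2G=\tfrac12\ell^2(\Delta_N\psi+|A|^2\psi)+2\nabla\psi\cdot\xi+T .
\]
On the other hand, $\partial_tn=\nabla H-\sum_i\langle D\tilde v\,e_i,n\rangle e_i$, so that
\[
0=\partial_tG=\tfrac12\ell^2\partial_t\psi+T+\psi\langle\tilde v(X)-\tilde v(Y),\xi\rangle
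-\langle\tilde v(X)-\tilde v(Y)-D\tilde v\,\xi,n\rangle-\gamma\langle\xi,n\rangle .
\]
The last three terms are $O(\psi\ell^2)$. Subtracting, we obtain
\[
P\psi\le|A|^2\psi+4\ell^{-2}\nabla\psi\cdot\xi+C\psi .
\]
Since $0\le\psi-\kappa_i\le\psi+|A|$, inequality \eqref{keq} follows from \eqref{first}.

\emph{Case 2: $\psi(X)$ is a principal curvature, say $\kappa_1$.} The tensor $Q:=\psi I-A$ is nonnegative nearby and $Qe_1=0$ at $X$. Hence $\partial_tQ_{11}=0$ and $\psi_i=\nabla_iA_{11}$. Along the geodesic with direction $e_1$, the quotient defining $k_+$ equals $\kappa_1+\frac s3\nabla_1A_{11}+O(s^2)$. This forces $\psi_1=0$, and the Codazzi equations give $\nabla_1Q_{1i}=-\psi_i$ for every $i$.

Let $\Lambda:=\psi+|A|$. Extend $e_1$ to a vector field $E$ with $\nabla_1E=\nabla\psi/\Lambda$ and $\nabla_iE=0$ for $i>1$ at $X$. Then
\[
0\le\Delta_N\big(Q(E,E)\big)\le\Delta_NQ_{11}-\frac{4|\nabla\psi|^2}\Lambda+\frac{2|\nabla\psi|^2}\Lambda .
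\]
In an evolving orthonormal frame, Simons' identity gives $(\partial_t-\Delta_N)A=|A|^2A+O(1+|A|)$. This yields \eqref{keq}.
\end{proof}

On $\{u_\ep=\delta\}$ we have $k_\pm\le C$. Indeed, near such points the flow is a single graph with bounded curvature in a ball of fixed radius. If not, we could pick counterexamples with radius $\rho_j=1/j$ and $\|u_\ep-u\|_\infty\le j^{-2}$. Since $u$ is of class $C^2$ with $Du\ne0$ near $\{u=\delta\}$, they would contradict Lemma~\ref{lem:flat}.

Set $q_\pm:=k_\pm/V$. By \eqref{ident} and \eqref{keq},
\begin{equation}\label{qeq}
L_\ep q_\pm\le-\frac{2|\nabla k_\pm|^2}{V(k_\pm+|A|)}+C\Big(q_\pm+\frac{|A|}V\Big).
\end{equation}
By \eqref{Ak} this gives $L_\ep q_+\le Cq_+$, whereas $L_\ep e^w\ge\frac M2e^w$ by \eqref{super}. For large $M$, the function $q_+e^{-w}$ thus attains its maximum on $\{u_\ep=\delta\}$, and $q_+\le C$. Now $|A|/V$ is bounded, and the same argument applies to $q_-+1$. We conclude that
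\begin{equation}\label{noncol}
C^{-1}\le q_+\le C,\qquad q_-\le C\qquad\text{in }\{u_\ep\ge\delta\}.
\end{equation}

We can now construct the singular supersolution. By \eqref{qeq}, \eqref{noncol}, and the identity $\log V=\log k_+-\log q_+$, there is $c>0$ such that
\[
L_\ep q_+^2=2q_+L_\ep q_+-2|\nabla q_+|^2
\le C-2c|\nabla\log k_+|^2-2c|\nabla\log q_+|^2\le C-c|\nabla\log V|^2 .
\]
Moreover, $L_\ep\log V=|A|^2+\gamma-|\nabla\log V|^2$ by \eqref{ident}. Consequently
\begin{equation}\label{lyap}
\Phi_\ep:=\log V-c^{-1}q_+^2\quad\text{satisfies}\quad L_\ep\Phi_\ep\ge-C\quad\text{in }\{u_\ep>\delta\}.
\end{equation}
All these inequalities hold in the viscosity sense, because the functions involved are smooth strictly monotone transformations of $k_\pm$.

\subsection{Curvature estimates and passage to the limit}
We claim that, around each point $X$ with $u_\ep\ge2\delta$, the flow is a single graph in a parabolic ball of radius $r(X)/C$, with scale-invariant bounds up to parabolic order $10$. The argument is that of \cite{HK}.

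If the claim fails, we rescale around counterexamples $X_j$ at the scales $r(X_j)/j$. After a rotation, we obtain flows $K^j_t$ with $0\in\partial K^j_0$, with a fixed normal $e$ and speed $1/j$ at that point. By \eqref{noncol}, $K^j_0$ and its complement converge to $\{X\cdot e\le0\}$ and its complement. For every $t$, each compact subset of $\{X\cdot e<0\}$ eventually lies in $K^j_t$. This follows from monotonicity if $t\le0$, and from comparison with large shrinking balls if $t>0$. For $t>0$ we also have $K^j_t\subset K^j_0$.

It remains to bound $K^j_t$ from above for fixed $t<0$. For large $R$, consider the ball of radius $R$ centered at $(R^{-1/2}-R)e$. It is not contained in $K^j_t$ for large $j$, since otherwise $0$ would be an interior point of $K^j_0$. Sliding it up from the lower half-space, we find a first contact point $Y\in\partial K^j_t$, with $-o(1)\le Y\cdot e\le R^{-1/2}$. It follows that
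\[
|Y|\le CR^{1/4},\qquad |n(Y)-e|\le CR^{-3/4},\qquad V(Y)\le C/R .
\]
By \eqref{noncol} there is an exterior ball of radius $R/C$ at $Y$. Hence, on any fixed compact set, $K^j_t$ lies below the height $CR^{-1/2}$. As $R$ is arbitrary, Lemma~\ref{lem:flat} applies and gives a contradiction.

The claim yields $|A|\le CV$, $|\nabla V|\le CV^2$, and $|\partial_tV|\le CV^3$. The leaves $N_t$ foliate $\Omega\times\R$ with speed $V$, so these bounds mean that $|Dr|\le C$ and $|Dn|\le C/r$. Since $(-Du_\ep,\ep)=rn$, we obtain $|D^2u_\ep|\le C$ in $\{u_\ep\ge2\delta\}$. In particular $u_\ep\to u$ in $C^1_{\rm loc}(\Omega)$. On compact subsets of $\Reg$ the function $r$ is then bounded from below, and the claim gives the $C^5$ bound. This proves (i).

The coefficients of $L_\ep$ converge to those of $L$ locally uniformly in $\Reg$. By \eqref{noncol} and \eqref{lyap}, the lower relaxed limit $\Phi_*$ of $\Phi_\ep$ satisfies $L\Phi_*\ge-C$, and $\Phi_*+\log|Du|$ is bounded. Since $Lu=1$, the function $\Phi:=\Phi_*+(C+1)u$ satisfies (ii).

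\subsection{Behavior at the singular points}
Let $x_0\in\Sing$, $t_0:=u(x_0)$, and $X_0:=(x_0,0)$. By the $C^{1,1}$ bound, the functions in (iii) subconverge in $C^1_{\rm loc}$ to some $U$ with $U(0)=0$. By the curvature estimates, they converge in $C^2_{\rm loc}$ where $DU\ne0$. The limit is a viscosity solution of the equation in \eqref{state} with $v=0$, so it has no local minimum. Hence $\{U<0\}$ is not empty and $\{DU\ne0\}$ is dense.

Let $\Gamma$ be the $d$-dimensional backward heat kernel centered at $(X_0,t_0)$, and let $B$ be a small ball around $X_0$. Huisken's monotonicity formula \cite{Hui}, with a cutoff, gives
\[
\int_{t_0/2}^{t_0}\int_{N_t\cap B}\Big|H-\frac{\langle X-X_0,n\rangle}{2(t_0-t)}\Big|^2\Gamma\xd\mathcal H^d\xd t\le C ,
\]
because the errors due to the cutoff and to $\tilde v$ are controlled by the area ratios. By Fatou's lemma, the same integral over the regular part of $\{u=t\}\times\R$ is finite. Its contribution at scale $R$ therefore tends to zero with $R$. This shows that $x\cdot DU=2U$ on $\{U<0,\ DU\ne0\}$, and by density on all of $\{U<0\}$.

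Thus $\{U<0\}$ is a cone on which $U$ is homogeneous of degree two and $DU\neq 0$. The level set $\{U=-1\}$ is a smooth properly embedded hypersurface with $H=x\cdot\nu/2>0$. It has polynomial area growth, by the argument used for \eqref{area}. Its components are spheres or cylinders by Theorem~\ref{th:shrink}. Each ray meets $\{U=-1\}$ at most once, so there is only one component. This proves (iii) and completes the proof of Theorem~\ref{th:state}.

\section{Differentiability of the solution operator}\label{sec:diff}

We denote by $S(v)$ and $S_\ep(v)$ the solutions of \eqref{state} and \eqref{reg}. The operator $L_\ep$ is elliptic and has no zero-order term. By the implicit function theorem, $S_\ep$ is of class $C^1$, and $z=DS_\ep(v)h$ solves $L_\ep z=-h\cdot Du_\ep$ with $z=0$ on $\partial\Omega$.

\begin{theorem}[Differentiability]\label{th:diff}
Assume {\bf A1}. The map $S:\mathcal V\to C(\Ob)$ is continuously Fr\'echet differentiable. For $v\in\mathcal V$ and $h\in\mathcal X$, the restriction of $DS(v)h$ to $\Reg$ is the unique bounded function $z\in C^2(\Reg)$ such that
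\begin{equation}\label{lin}
Lz=-h\cdot Du\quad\text{in }\Reg,\qquad z\to0\quad\text{at }\partial\Omega .
\end{equation}
Moreover, $DS_\ep(\tilde v)\to DS(v)$ in the operator norm as $(\ep,\tilde v)\to(0,v)$.
\end{theorem}

No condition on $\Sing$ appears in \eqref{lin}. The theorem also covers variations of the initial surface.

\begin{corollary}[Hadamard formula]\label{cor:had}
Let $v\in\mathcal V$ be smooth on $\R^d$. There are probability measures $\omega_x$ on $\partial\Omega$, depending weakly continuously on $x\in\Omega$, with the following property. Let $\Omega_\tau$ be a smooth family of domains with $\Omega_0=\Omega$ and outer normal velocity $\zeta$ at $\tau=0$. Then their arrival times satisfy
\[
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}u_\tau(x)=\int_{\partial\Omega}\frac{\zeta}{H-v\cdot\nu}\xd\omega_x
\]
locally uniformly in $\Omega$, singular points included.
\end{corollary}

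\subsection{Uniqueness for the linearized problem}

\begin{proposition}\label{pr:max}
If $z\in C^2(\Reg)$ is bounded and $Lz\le0$, then $z\le\limsup_{x\to\partial\Omega}z$.
\end{proposition}

\begin{proof}
Take $\Phi$ from Theorem~\ref{th:state}(ii) and $\eta>0$. The function $z-\eta\Phi$ is upper semicontinuous and tends to $-\infty$ at $\Sing$. It therefore attains its maximum over $\Reg\cap\{u\ge2\delta\}$. At a maximum point with $u>2\delta$, the function $z/\eta$ would touch $\Phi$ from below up to a constant, giving $Lz\ge\eta$. So the maximum lies on $\{u=2\delta\}$. We let $\eta\searrow0$ and then $\delta\searrow0$.
\end{proof}

Since $Lu=1$, every bounded $z\in C^2(\Reg)$ which vanishes at $\partial\Omega$ satisfies
\begin{equation}\label{apriori}
|z|\le u\,\sup_{\Reg}|Lz| .
\end{equation}

\subsection{Passage to the limit in the linearized problems}
Let $(\ep_j,v_j)\to(0,v)$, and write $u_j$ and $L_j$ for the corresponding states and operators.

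\begin{proposition}\label{pr:lim}
Let $g_j\in C^1(\Ob)$ be uniformly bounded, bounded in $C^3_{\rm loc}(\Reg)$, and convergent to $g$ on $\Reg$. Let $L_jz_j=g_j$ in $\Omega$ and $z_j=0$ on $\partial\Omega$. Then $z_j$ converges uniformly on $\Ob$. On $\Reg$, the limit is the unique bounded solution $z\in C^2(\Reg)$ of $Lz=g$ which vanishes at $\partial\Omega$.
\end{proposition}

\begin{proof}
We may assume that $|g_j|\le1$. By \eqref{super} with $M=2$, for every small $\eta$ and all large $j$,
\begin{equation}\label{zbound}
|z_j|\le2u_j+C\eta .
\end{equation}
So the sequence is bounded, and it is equicontinuous at $\partial\Omega$. Over a compact subset of $\Reg$, the function $z_j$ solves a uniformly parabolic equation on the flow $N_t$. Schauder estimates of order $4+\alpha$ then show that $z_j$ is precompact in $C^2_{\rm loc}(\Reg)$. The set $\Reg$ is dense, because $u$ has no local minimum. In view of \eqref{apriori}, it remains to prove equicontinuity at a point $x_0\in\Sing$.

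Set $t_0:=u(x_0)$ and $\omega(\rho):=\limsup_j\operatorname{osc}_{B_\rho(x_0)}z_j$. We fix a large $K$, then take $R$ small in the sequence of Theorem~\ref{th:state}(iii), and finally take $j$ large. In
\[
D_j:=B_{KR}(x_0)\cap\{u_j>t_0-R^2\}
\]
we have $r\le2R$, since $|DU|\le\sqrt2$ on $\{U\ge-1\}$. Consider
\[
b:=1-\frac{2|x-x_0|^2}{K^2R^2}-\frac{u_j-t_0+R^2}{2R^2}+\frac{C_1r}{KR}.
\]
The bound $|Dr|\le C$ gives $L_j|x-x_0|^2\ge-C-CKR/r$. Together with \eqref{Lr}, this yields
\[
L_jb\le\Big(\frac C{K^2R^2}+\frac{CC_1}{KR}-\frac1{2R^2}\Big)
+\frac1r\Big(\frac C{KR}+\frac{C\ep_j}{R^2}-\frac{C_1}{2dKR}\Big).
\]
We choose $C_1$ large and then $K\ge8C_1$ large, both independent of $R$ and $j$, so that $L_jb\le-1/(4R^2)$ in $D_j$. Moreover:
\begin{itemize}
\item $b\le5/4$ in $\overline{D_j}$;
\item $b<0$ on $\overline{D_j}\cap\partial B_{KR}(x_0)$;
\item $b\ge1/4$ in a ball $B_\rho(x_0)\subset D_j$, with $\rho=\rho(R)>0$.
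\end{itemize}

Let $\omega_j$ be the oscillation of $z_j$ in $B_{4KR}(x_0)$. Fix $x_*$ with $\Pi x_*=x_*$ and $U(x_*)=-2$. One of the two nonnegative functions $z_j-\inf z_j$ and $\sup z_j-z_j$, with extrema taken over this ball, is at least $\omega_j/2$ at $x_0+Rx_*$. Call it $\tilde z$.

For times in $[t_0-3R^2,t_0-R^2/2]$, the flow $N_t$ over this ball is close, at scale $R$, to a shrinking cylinder. The cylinder is connected, and $L_j$ is uniformly parabolic there with drift bounded by $C/R$. The parabolic Harnack inequality gives $c>0$, independent of $R$ and $j$, such that
\[
\beta:=\min\{\tilde z(x):\ |x-x_0|\le KR,\ u_j(x)=t_0-R^2\}\ge c\,\omega_j-CR^2 .
\]
If $\beta\ge5R^2$, then $\tilde z-\frac45\beta b$ is a supersolution in $D_j$ and is nonnegative on $\partial D_j$. Hence $\tilde z\ge\beta/5$ in $B_\rho(x_0)$. In every case $\tilde z\ge\beta/5-R^2$ there, and so
\[
\omega(\rho)\le(1-c/5)\,\omega(4KR)+CR^2 .
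\]
Letting $R\searrow0$, we find $\omega(0+)=0$, as required.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:diff}]
We apply Proposition~\ref{pr:lim} with $g_j=-h_j\cdot Du_j$, where $h_j$ is bounded in $\mathcal X$ and converges in $C^3$. Since the unit ball of $\mathcal X$ is precompact in $C^3$, we deduce, using also \eqref{apriori}, that $DS_\ep(\tilde v)$ converges in norm to the solution operator $\mathcal A(v)$ of \eqref{lin}. Thus, given $\eta>0$, we have $\|DS_\ep(\tilde v)-\mathcal A(v)\|\le\eta$ for all $(\ep,\tilde v)$ near $(0,v)$. For small $h$ and $\ep$ it follows that
\[
\|S_\ep(v+h)-S_\ep(v)-\mathcal A(v)h\|_\infty\le\eta\|h\|_{\mathcal X}.
\]
Letting $\ep\searrow0$ in these two inequalities shows that $\mathcal A$ is continuous and that $DS=\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:had}]
For small $\delta$ and $\tau$, the function $u_\tau$ is smooth in $(\tau,x)$, with nonzero gradient, on $\{0\le u_\tau\le4\delta\}$. Let $\chi$ be a smooth cutoff, equal to $0$ on $\{u\le\delta\}$ and to $1$ on $\{u\ge2\delta\}$. The function $\bar u_\tau:=(1-\chi)u+\chi u_\tau$ solves \eqref{state} in $\Omega$ with right-hand side $1-e_\tau$. Here $e_\tau$ is smooth in $(\tau,x)$, is supported in $\{\delta\le u\le2\delta\}$, and $e_0=0$. Therefore
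\[
\bar u_\tau=S\big(v+e_\tau D\bar u_\tau/|D\bar u_\tau|^2\big).
\]
By Theorem~\ref{th:diff}, $z:=\partial_\tau u_\tau|_{\tau=0}$ exists locally uniformly and is continuous. It solves $Lz=0$ in $\Reg$, with $z=\zeta/(H-v\cdot\nu)$ on $\partial\Omega$. By Proposition~\ref{pr:max}, $z(x)$ is a positive linear functional of these boundary values which preserves constants. This defines $\omega_x$.
\end{proof}

\section{The optimal control problem}\label{sec:opt}

We add the following assumptions.
\begin{enumerate}[label={\bf B\arabic*}]
\item $s>10+d/2$, and $\mathcal U\subset\mathcal V$ is a nonempty, bounded, closed, convex subset of $H^s(\Omega;\R^d)$.
\item $\beta_1,\beta_2,\beta_3\ge0$ and $u_d\in L^2(\Omega)$.
\end{enumerate}
The set $\mathcal U$ is compact in $\mathcal X$. Hence $S_\ep$ is defined on all of $\mathcal U$ for small $\ep$. We call (CP)$_\ep$ the problem obtained from (CP) by replacing \eqref{state} with \eqref{reg}. Both problems have minimizers, by the direct method.

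For smooth $g$, let $\G g\in C(\Ob)$ be the solution of $Lz=g$ given by Proposition~\ref{pr:lim}. By \eqref{apriori}, $\G$ extends to a bounded operator on $C(\Ob)$. The same estimate shows that $\G g=z$ whenever $g\in C(\Ob)$ and $z\in C^2(\Reg)$ is a bounded solution vanishing at $\partial\Omega$. For a finite measure $\mu$ on $\Ob$, the \emph{adjoint state} $p=\G^*\mu$ is the unique finite measure such that
\begin{equation}\label{adj}
\int g\xd p=\int\G g\xd\mu\qquad\forall\,g\in C(\Ob).
\end{equation}
The operators $\G_\ep$ and $\G_\ep^*$ are defined in the same way from $L_\ep$.

\begin{theorem}[First-order conditions]\label{th:foc}
Assume {\bf A1} and {\bf B1}--{\bf B2}. Let $\bar v$ be a local minimizer for {\rm(CP)} and let $u=S(\bar v)$. There is a probability measure $\lambda$, supported on $\{u=\max u\}$, such that
\[
\mu:=\beta_1(u-u_d)\xd x+\beta_2\lambda,\qquad p:=\G^*\mu
\]
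satisfy
\begin{equation}\label{vi}
-\int(v-\bar v)\cdot Du\xd p+\beta_3(\bar v,v-\bar v)_{H^s}\ge0\qquad\forall\,v\in\mathcal U .
\end{equation}
Moreover, $L^*p=\mu$ in the sense of distributions in $\Reg$, and $\int|Du|^{-1}\xd|p|<\infty$. In particular, $p$ does not charge the singular set.
\end{theorem}

\begin{proof}
For $v\in\mathcal U$ let $z_v:=DS(\bar v)(v-\bar v)=-\G\big((v-\bar v)\cdot Du\big)$. By Theorem~\ref{th:diff}, the right derivative of the cost in the direction $v-\bar v$ exists and equals
\[
\max_\lambda\Big\{\beta_1\int_\Omega(u-u_d)z_v\xd x+\beta_2\int z_v\xd\lambda+\beta_3(\bar v,v-\bar v)_{H^s}\Big\},
\]
where $\lambda$ ranges over the probability measures on $\{u=\max u\}$. This derivative is nonnegative. The expression in braces is affine and continuous in each of $v$ and $\lambda$, and $\lambda$ varies in a weakly$^*$ compact convex set. The minimax theorem gives one $\lambda$ which works for all $v$. This is \eqref{vi}.

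Choosing $g=L\phi$ in \eqref{adj}, with $\phi\in C_c^\infty(\Reg)$, gives $L^*p=\mu$. Finally, let $g$ be smooth with $|g|\le1/|Du|$. Then $|g|\le C/r$ for small $\ep$, with $C$ independent of $g$. By \eqref{Lr} and \eqref{super}, the bounded function $Cw-r$ satisfies $L_\ep(Cw-r)\ge1/(2dr)$ for large $C$. Hence $|\G_\ep g|\le C$, and in the limit $|\int g\xd p|\le C$. Taking the supremum over $g$ completes the proof.
\end{proof}

The first part of this proof applies also to (CP)$_\ep$. For either problem, we call $(\bar v,\lambda,p)$ a \emph{stationary triple} if $\bar v\in\mathcal U$ and $\lambda$, $p$ are as in the theorem and satisfy \eqref{vi}.

\begin{theorem}[Convergence of the optimality systems]\label{th:conv}
Assume {\bf A1} and {\bf B1}--{\bf B2}. Let $\ep_j\searrow0$, and let $(v_j,\lambda_j,p_j)$ be stationary triples for {\rm(CP)}$_{\ep_j}$. Along a subsequence,
\[
v_j\to\bar v\ \text{ in }\mathcal X,\qquad
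\lambda_j\stackrel*\rightharpoonup\lambda,\qquad p_j\stackrel*\rightharpoonup p,
\]
where $(\bar v,\lambda,p)$ is a stationary triple for {\rm(CP)}. If the $v_j$ are minimizers, then so is $\bar v$.
\end{theorem}

\begin{proof}
By compactness we may assume that $v_j\to\bar v$ in $\mathcal X$ and weakly in $H^s$, and that $\lambda_j\stackrel*\rightharpoonup\lambda$. Then $u_j\to u$ uniformly. Hence $\int u\xd\lambda=\max u$, and the corresponding measures $\mu_j$ converge weakly$^*$ to $\mu$. By Proposition~\ref{pr:lim} and \eqref{zbound}, $\G_{\ep_j}g\to\G g$ uniformly for every $g\in C(\Ob)$. Therefore $p_j\stackrel*\rightharpoonup p=\G^*\mu$. For $v\in\mathcal U$, Theorem~\ref{th:diff} gives
\[
-\int(v-v_j)\cdot Du_j\xd p_j=\int DS_{\ep_j}(v_j)(v-v_j)\xd\mu_j\longrightarrow-\int(v-\bar v)\cdot Du\xd p .
\]
Together with the weak lower semicontinuity of the $H^s$ norm, this yields \eqref{vi}. The last assertion follows by passing to the limit in $\mathcal J(u_j,v_j)\le\mathcal J(S_{\ep_j}(v),v)$.
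\end{proof}

\section{Flows which are not monotone}\label{sec:neck}

We now take $v=0$ and $d\ge3$, and impose no sign on the curvature. Let $\Omega_\tau$ be a smooth family of bounded smooth domains, with outer normal velocity $\zeta$ at $\tau=0$. Let $\mathcal K^\tau\subset\R^d\times[0,\infty)$ be the space-time track of the level set flow of $\overline{\Omega_\tau}$, and let $\M^\tau$ be its relative boundary. We write $\M=\M^0$, and denote its singular and regular parts by $\M_{\rm sing}$ and $\M_{\rm reg}$. We assume:
\begin{enumerate}[label={\bf C\arabic*}]
\item At every singular point, $\M$ has a multiplicity-one tangent flow which is a sphere $S^{d-1}$ or a cylinder $S^{d-2}\times\R$.
\end{enumerate}
In $\R^3$ this holds for generic initial surfaces \cite{BK,CCMS,CCS} and for all embedded spheres \cite{BK,BreG}.

Under {\bf C1}, the following facts are known. The first comes from the mean convex and canonical neighborhood theorems \cite{CHH,CHHW}, together with \cite{CMsing}. The second follows from the uniqueness results in \cite{CHH,CHHW,HW}, the compactness of Brakke flows, and local regularity.
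\begin{enumerate}[label=(F\arabic*)]
\item Near each singular point, $\M$ is the graph $t=u(x)$ of a continuous function. If regular points converge to a singular point, then $|H|\to\infty$ along them. The flows rescaled there by $|H|$ subconverge smoothly, for nonpositive times, to a round cylinder or to a strictly convex flow. The spatial projection of $\M_{\rm sing}$ has Lebesgue measure zero.
\item Each $\M^\tau$ is a weak set flow. As $\tau\to0$, it converges to $\M$ in the Hausdorff distance, and $\mathcal K^\tau$ eventually agrees with $\mathcal K^0$ outside any neighborhood of $\M$. Near compact subsets of $\M_{\rm reg}$, the flow $\M^\tau$ is the normal graph of a function $w_\tau$ which tends smoothly to zero.
\end{enumerate}

\begin{theorem}[Differentiability through necks]\label{th:neck}
Assume {\bf C1}. There is a unique smooth function $J$ on $\M_{\rm reg}$ such that
\begin{equation}\label{jac}
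\partial_tJ=\Delta J+|A|^2J,\qquad J|_{t=0}=\zeta,\qquad \sup\frac{|J|}{1+|H|}<\infty .
\end{equation}
Moreover, $w_\tau/\tau\to J$ smoothly on compact subsets of $\M_{\rm reg}$, and for every continuous $g$
\begin{equation}\label{shape}
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\int_{\mathcal K^\tau}g\xd x\xd t=\int_{\M_{\rm reg}}gJ\xd\mathcal H^{d-1}\xd t .
\end{equation}
\end{theorem}

In \eqref{jac}, $\partial_t$ is the normal time derivative and $\Delta$ is the intrinsic Laplacian. Formula \eqref{shape} gives first-order conditions for problems in which the initial shape is the control.

\subsection{Uniqueness}
Choose a smooth positive function $\psi$ on $\M_{\rm reg}$ which equals $|H|$ near $\M_{\rm sing}$, and set $\mathcal L:=\partial_t-\Delta-2\nabla\log\psi\cdot\nabla$. Near $\M_{\rm sing}$, the standard evolution equations \cite{Hui} give
\[
\mathcal L\Big(\log|H|-K\frac{|A|^2}{H^2}\Big)=|A|^2-|\nabla\log|H||^2+2K\Big|\nabla\frac AH\Big|^2 .
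\]
For large $K$, the right-hand side is nonnegative close to $\M_{\rm sing}$. Otherwise (F1) would give a limit flow with a point where $\nabla(A/H)=0$ and $\nabla H\ne0$. This limit is not a cylinder, so it is strictly convex. But the Codazzi equations give $A_{jk}\nabla_iH=A_{ik}\nabla_jH$ at that point. Since $A$ has rank $d-1\ge2$, this forces $\nabla H=0$, a contradiction.

By (F1), $|A|/|H|$ is bounded near $\M_{\rm sing}$. After a cutoff we therefore have a smooth $\Phi\ge0$ on $\M_{\rm reg}$ which tends to $\infty$ at $\M_{\rm sing}$ and satisfies $\mathcal L\Phi\ge-C$.

Let $J$ solve \eqref{jac} with $\zeta=0$. Then $z:=J/\psi$ is bounded, and $|\mathcal Lz|\le C|z|$ because $H$ solves the equation in \eqref{jac}. For $\eta>0$, the function $\pm e^{-Ct}z-\eta(\Phi+(C+1)t)$ is nonpositive at $t=0$, tends to $-\infty$ at $\M_{\rm sing}$, and has no positive maximum. Letting $\eta\searrow0$, we get $J=0$.

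\subsection{Passage to the limit}
Near the singular set we compare $\M^\tau$ with time translates of $\M$, as in \cite{HW}. By (F1), the functions $t-u(x)$ fit together into a continuous function $\sigma$ near $\overline O$, where $O$ is a small neighborhood of $\M_{\rm sing}$. The level sets of $\sigma$ are pieces of time translates of $\M$. Hence $\pm\sigma$ are viscosity solutions of the level set equation, while the indicator function of $\M^\tau$ is a subsolution \cite{Giga,Ilm}.

Let $m$ be the maximum of $|\sigma|$ on $\M^\tau\cap\partial O$. For large $\Lambda$ we have $\Lambda(\mathbf 1_{\M^\tau}-1)\le m\pm\sigma$ on $\partial O$. By the comparison principle the same holds in $O$, that is,
\begin{equation}\label{lag}
\sup_{\M^\tau\cap O}|\sigma|\le\max_{\M^\tau\cap\partial O}|\sigma| .
\end{equation}

Take a smaller neighborhood $O'\Subset O$ of $\M_{\rm sing}$, and set $m_\tau:=|\tau|+\max_{\M\setminus O'}|w_\tau|$. Over compact subsets of $\M_{\rm reg}\cap\overline O$, we have $\sigma=(1+o(1))w_\tau/H$ on $\M^\tau$. So \eqref{lag} gives $|\sigma|\le Cm_\tau$ on $\M^\tau\cap O$. Consequently
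\[
\limsup_{\tau\to0}\frac{|w_\tau|}{m_\tau}\le C(1+|H|)\quad\text{locally uniformly on }\M_{\rm reg}.
\]
By Schauder estimates, every sequence $\tau\to0$ has a subsequence along which $\tau/m_\tau\to c$ and $w_\tau/m_\tau$ converges smoothly to a solution of \eqref{jac} with initial value $c\zeta$. If $c=0$, this solution vanishes by uniqueness, although its absolute value has maximum $1$ on $\M\setminus O'$. Hence $m_\tau=O(|\tau|)$. It follows that $w_\tau/\tau$ converges to the unique solution $J$ of \eqref{jac}.

By (F2) and \eqref{lag}, near $\M_{\rm sing}$ the symmetric difference of $\mathcal K^\tau$ and $\mathcal K^0$ lies in $\{|\sigma|\le C|\tau|\}$. Let $E$ be a neighborhood of the spatial projection of $\M_{\rm sing}$. The part of $O\cap\{|\sigma|\le C|\tau|\}$ over $E$ has measure at most $C|\tau||E|$. By the coarea formula, the integral of $|H|$ over the part of $\M_{\rm reg}\cap O$ over $E$ is at most $C|E|$. Since $|E|$ can be taken arbitrarily small, \eqref{shape} follows from the smooth convergence away from $\M_{\rm sing}$. This proves Theorem~\ref{th:neck}.

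\end{document}
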